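\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Sharp Risk Bounds for Ridge Function Combinations in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f^\star$ be a function on $[-1,1]^d$ with variation at most $V$ with respect to the ridge functions $\phi(\theta\cdot x)$, $\|\theta\|_1\le1$, where $\phi$ has $s$ bounded derivatives. For sub-Gaussian noise of level $\sigma\ge V$ and any design distribution, we show that $\ell_1$ penalized least squares, or a greedy version of it, has risk at most a constant times
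\[
\min_{m\ge1}\left\{\frac{\sigma V}{m^s}\left(\frac1n\log\binom{d+(m\wedge d)^2}{d}\right)^{1/2}+\frac{\sigma^2}{n}\binom{d+m-1}{d}\right\}.
\]
Capped at $V^2$, this is the minimax risk for the least favorable such $\phi$, for all $n$ and $d$, to within constants that depend only on $s$. We also determine the dependence on the size of the inner weights, the minimax risk of spectral norm balls and, under the uniform design, that of ramp (ReLU) and higher order spline networks. For ramps with $V=\sigma=1$ the risk is of order $d^{-3/4}(\log 2d)^{1/2}n^{-(d+3)/(2d+3)}$ when $d\le\log n$. The familiar bound $((\log d)/n)^{1/2}$ is sharp for ramps only when $d$ is at least a power of $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

A single-hidden layer network is a finite sum
\[
f=\sum_h\beta_hh,\qquad \beta_h\ge0,
\]
of members of a symmetric library $\cH$ of ridge functions on $[-1,1]^d$. Let $\cF$ be the set of such sums. The variation $v_f$ is the infimum of $\|\beta\|_1$ over the representations of $f$. Given a probability measure $P$ on the cube, $\|\cdot\|$ is the norm of $L^2(P)$ and $\cF_V$ is the closure of $\{f:v_f\le V\}$.

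We fix an integer $s\ge1$. The constants $c$, $C$ and those implied by $\asymp$ depend only on $s$.

\begin{assumption}\label{ass:lib}
The library is one of the following.
\begin{enumerate}[I.]
\item $\{\pm\phi(\theta\cdot x):\|\theta\|_1\le v_0\}$, where $v_0\ge1$, the functions $\phi,\dots,\phi^{(s-1)}$ are bounded by one, and $\phi^{(s-1)}$ is $1$-Lipschitz.
\item $\{(1\vee\|\theta\|_1)^{-s}\cos(\theta\cdot x+b):\theta\in\R^d,\ b\in\R\}$.
\item $\{\pm(\theta\cdot x-t)_+^s:\|\theta\|_1=1,\ |t|\le1\}$.
\end{enumerate}
For Libraries II and III we put $v_0=1$.
\end{assumption}

After a rescaling of $\theta$, Library I with $s=1$ or $2$ covers the two smoothness assumptions of Klusowski and Barron \cite{KB16}. As there, offsets are obtained by making one coordinate of $x$ constant. For Library II, $\cF_V$ is the spectral norm ball in the sense of \cite{Barron93}. It consists of the real functions $\int e^{i\theta\cdot x}\mu(d\theta)$ with $\int(1\vee\|\theta\|_1)^s|\mu|(d\theta)\le V$. Library III gives ramp networks for $s=1$ and ramp-squared networks for $s=2$.

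The data are $n$ independent copies of $(X,Y)$, where $X\sim P$ and $Y=f^\star(X)+\varepsilon$.

\begin{assumption}\label{ass:noise}
We have $|f^\star|\le B$ and $\E(\varepsilon|X)=0$. Either $\E(e^{\varepsilon^2/\sigma^2}|X)\le2$, or $\E(e^{|\varepsilon|/\nu}|X)\le2$ and $\sigma=\nu\sqrt{\log(en)}$.
\end{assumption}

Let $\|\cdot\|_n$ be the empirical $L^2$ norm and let $T$ denote truncation to $[-B,B]$. The main theorem of \cite{KB16} bounds the risk of $T\hat f$, where $\hat f$ minimizes $\|Y-f\|_n^2$ plus a penalty depending on $v_f$. Apart from powers of $\log n$, the penalty and the risk are of order $((\log d)/n)^{1/4}$ for $s=1$ and $((\log d)/n)^{1/3}$ for $s=2$. In moderate dimensions they are of order $(d/n)^{1/2+1/(2(d+3))}$. Our purpose is to find the smallest possible order, for all $n$ and $d$ at once.

For real $a\ge1$ and integer $m\ge1$ define
\[
H(a)=\log\binom{d+\lceil a^2\rceil}{d},\qquad D_m=\binom{d+m-1}{d}.
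\]
Thus $D_m$ is the dimension of the polynomials of degree less than $m$. We have $H(ja)\le j^2H(a)$ for integers $j\ge1$. Also $H(a)\asymp a^2\log(2d/a^2)$ if $a^2\le d$, and $H(a)\asymp d\log(2a^2/d)$ otherwise. Put
\[
\omega_m=m\vee v_0,\qquad H_m=H\big(\omega_m\min\{1,d/m\}\big),\qquad
\alpha_m=\begin{cases}(v_0/\omega_m)^s&\text{for I and II},\\ m^{-s-1/2}(m\wedge d)^{1/4}&\text{for III}.\end{cases}
\]
Theorem~\ref{thm:main} shows that the penalty $\lambda v_f$ with $\lambda=C(\sigma+B)\alpha_m\sqrt{H_m/n}$ gives
\[
\E\|T\hat f-f^\star\|^2\le\inf_{f\in\cF}\{2\|f-f^\star\|^2+3\lambda v_f\}+C(\sigma+B)^2\frac{D_m}n.
\]
For Libraries I and II this holds for every $m$ and every $P$. Theorem~\ref{thm:minimax} shows that the best choice of $m$ attains the minimax risk. Table~\ref{tab:rates} gives the resulting orders.

\begin{table}[ht]
\centering
\caption{Order of the minimax risk, to be capped at one, for $V=\sigma=v_0=1$ and $n\ge3$. Here $(r,\gamma)=(s,s)$ for Libraries I and II, and $(r,\gamma)=(s+\frac12,s+\frac14)$ for Library III.}
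\label{tab:rates}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{ll}
\hline\hline
Dimension&Risk\\
\hline\hline
$d\le\log n$&$d^{1/2-\gamma}(\log2d)^{1/2}\,n^{-(d+2r)/(2d+2r)}$\\
\hline
$d\ge\log n$&$m^{-\gamma}\sqrt{H(m)/n}$, where $m=1+\frac{\log n}{\log(2d/\log n)}$\\
\hline
$d\ge\log^3n$ (special case)&$\big(\frac{\log2d}{\log nd}\big)^{\gamma-1}\sqrt{\frac{\log2d}{n}}$\\
\hline
\end{tabular}
\end{table}

Two lines of work have improved on \cite{KB16}. In high dimensions the order $\sqrt{(\log d)/n}$ is known, by the contraction method of \cite{BM02} or by sampling arguments; see \cite{Bach17,BK18,BK19,EMW}. This is the case $m=1$ of our bound.

For fixed $d$, Siegel and Xu \cite{SX} found the metric entropy of the spline and spectral classes. By \cite{YB99} this determines their exponents in the first row of the table, so those exponents are not new. Least squares estimators were shown to attain them up to logarithmic factors in \cite{PN23,YZ24,LLS26} for splines and in \cite{MY26} for spectral balls, with constants that depend on $d$ in an unspecified way. Liu, Dadi and Cevher \cite{LDC24} made the dependence on $d$ explicit for ramps at some cost in the exponent, obtaining $d^{1/3}n^{-(d+2)/(2d+2)}$.

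The present bounds have no logarithmic gap and match in $d$ as well as in $n$. They show that the factor in front of the fixed-dimension rate tends to zero as $d$ grows, and they describe the whole passage between the two regimes. For instance, at $d\asymp\log n$ the bounds just quoted give nothing smaller than $n^{-1/2}$ for ramps. The true order is $n^{-1/2}(\log n)^{-3/4}(\log\log n)^{1/2}$.

The method is to write each ridge function as a polynomial of degree less than $m$ plus a remainder of size $\alpha_m$. All the polynomials lie in one space of dimension $D_m$, whatever their directions, so only the remainders are charged to the penalty. For the lower bound we place ridge functions in about $D_m$ nearly orthogonal clusters, each with entropy of order $H_m$.

\section{How far from optimal?}

In this section $P$ is uniform and $\varepsilon\sim N(0,\sigma^2)$ is independent of $X$. Let
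\[
R_{n,d}=\inf_{\hat f}\sup_{f^\star\in\cF_V}\E\|\hat f-f^\star\|^2.
\]
For Library I we take, in addition, the supremum over the admissible $\phi$, which is known to the estimator. Put
\[
\ell_m=\sigma V\alpha_m\sqrt{H_m/n},\qquad
\rho_{n,d}=\min\Big\{V^2,\ \min_{m\ge1}\big(\ell_m+\sigma^2D_m/n\big)\Big\}.
\]

\begin{theorem}\label{thm:minimax}
Under Assumption~\ref{ass:lib}, for all $n,d,v_0\ge1$ and $V\le\sigma$,
\[
R_{n,d}\asymp\rho_{n,d}.
\]
For arbitrary $V$ and $\sigma$,
\[
c\rho_{n,d}\le R_{n,d}\le C\rho_{n,d}+CV^2H(v_0)\frac{\log^3(en)}n.
\]
For Library I with the single activation $\phi=\sin$, if $V\le\sigma$ and $v_0\wedge d\ge C\log(en)$, the minimax risk is of order
\begin{equation}\label{eq:sine}
\min\big\{V^2,\ \sigma V\sqrt{H(v_0)/n}\big\}.
\end{equation}
\end{theorem}

The lower bound for sinusoidal nets in \cite{KB17} has $v_0\log(1+d/v_0)$ under the square root when $v_0\le d$, while the contraction bound has $v_0^2\log d$. By \eqref{eq:sine}, the right quantity is $v_0^2\log(2d/v_0^2)$ for $v_0^2\le d$ and $d\log(2v_0^2/d)$ beyond.

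The theorem has some limits. The least favorable $\phi$ in Library I depends on $n$, and a particular $\phi$ may be easier. The best $m$ depends on $V$. The upper bounds for Libraries I and II hold for every $P$, so the uniform design is least favorable for them, but we do not determine the least favorable design for Library III. Finally, some additional term is needed when $V/\sigma$ is very large, since $\rho_{n,d}$ vanishes with $\sigma$. We do not claim that ours is the best one.

\section{Risk bounds}

\subsection{Penalized estimators over the entire parameter space}

We allow approximate minimization, with nonnegative and possibly random errors $A_f$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:lib} and~\ref{ass:noise} hold and let $m\ge1$. For Library III with $m\ge32s$, suppose also that $P$ is uniform and $D_m\log(en)\le8n$. Let
\[
\lambda\ge C(\sigma+B)\,\alpha_m\sqrt{H_m/n},
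\]
and let $\hat f\in\cF$ satisfy
\begin{equation}\label{eq:est}
\|Y-\hat f\|_n^2+\lambda v_{\hat f}\le\|Y-f\|_n^2+\lambda v_f+A_f\qquad\text{for all }f\in\cF.
\end{equation}
Then
\[
\E\|T\hat f-f^\star\|^2\le\inf_{f\in\cF}\big\{2\|f-f^\star\|^2+3\lambda v_f+2\E A_f\big\}+C(\sigma+B)^2\frac{D_m}n.
\]
\end{theorem}

In the upper bound proofs we identify a function with its vector of values at $X_1,\dots,X_n$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and a subscript restricts them to a set of indices. The vector $g$ is standard Gaussian and the $\xi_i$ are independent random signs.

Let $\cL$ be a space of functions of dimension at most $D$, where $D\ge1$, and let $\alpha>0$ and $H\ge1$. Call the design \emph{regular} if there are vectors $r_h\in\R^n$ with $h-r_h\in\cL$, and a partition of $\cH$ into at most $De^H$ cells, such that
\begin{equation}\label{eq:regular}
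|r_h|\le\alpha\sqrt n\quad\text{for each }h,\qquad
\E_g\sup_{h\in\text{cell}}|\langle g,r_h\rangle|\le\alpha\sqrt{nH}\quad\text{for each cell}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cL$ be spanned by $f^\star$ and the polynomials of degree less than $m$. Take $D=D_m+1$, $\alpha=C\alpha_m$ and $H=CH_m$. By Lemmas~\ref{lmm:smooth} and~\ref{lmm:spline}, the design is regular with probability at least $1-1/n$.

Lemma~\ref{lmm:noise} gives a random variable $Z_1$ with $\E Z_1\le C\sigma^2D$ such that
\[
2\langle\varepsilon,\hat f-f\rangle\le0.1|\hat f-f|^2+\tfrac12n\lambda(v_{\hat f}+v_f)+Z_1.
\]
Expand the squares in \eqref{eq:est} and use $|\hat f-f|^2\le2|\hat f-f^\star|^2+2|f-f^\star|^2$. This yields
\[
0.8|\hat f-f^\star|^2+\tfrac12n\lambda v_{\hat f}\le1.2|f-f^\star|^2+\tfrac32n\lambda v_f+nA_f+Z_1.
\]
With $u=(\hat f-f^\star)/(2B)$ we have $(T\hat f-f^\star)^2\le4B^2\min\{u^2,1\}$. Hence Lemma~\ref{lmm:design} gives
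\[
n\|T\hat f-f^\star\|^2\le1.3|\hat f-f^\star|^2+\tfrac12n\lambda v_{\hat f}+Z_2,\qquad\E Z_2\le CB^2D.
\]
Multiply the previous inequality by $13/8$, combine the two, and take expectations.
\end{proof}

\subsection{Greedy algorithm}

Consider the $\ell_1$ penalized greedy pursuit of \cite{KB16}, in which each new term has inner product with the residual at least $1/c_0$ times the maximum. For a library bounded by one, \cite[Theorem 1]{KB16} shows that the fit after $k$ steps satisfies \eqref{eq:est} with
\[
A_f=(c_0-1)\lambda v_f+\frac4k\big(c_0^2v_f^2+2(c_0+1)v_f\|Y\|_n\big).
\]
Library III is brought to this form by dividing by $2^s$. For fixed $c_0$, Theorem~\ref{thm:main} therefore shows that the greedy estimator attains each entry of Table~\ref{tab:rates} once $k$ is at least the reciprocal of that entry.

\subsection{The minimax risk}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
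\emph{Upper bound for $V\le\sigma$.} The zero estimator has risk at most $CV^2$. For the other part of $\rho_{n,d}$, apply Theorem~\ref{thm:main} with the minimizing $m$, the smallest allowed $\lambda$, $B=2^sV$ and $A_f=\sigma^2/n$. Assumption~\ref{ass:noise} holds with $2\sigma$ in place of $\sigma$. For Library III and $m\ge2$, comparison with $m=1$ gives
\[
D_m\le1+\sqrt{n\log(d+1)}\le1+\sqrt{n\log D_m}\le2\sqrt n\,D_m^{1/4}.
\]
So $D_m\le2^{4/3}n^{2/3}$, and the condition $D_m\log(en)\le8n$ holds.

\emph{Upper bound in general.} Let $\hat f$ minimize $\|Y-f\|_n^2$ over $\{v_f\le V\}$ to within $\sigma^2/n$. For $v_f\le V$ and any $m$ allowed in Theorem~\ref{thm:main}, Lemma~\ref{lmm:noise} gives, as above,
\[
\E\|\hat f-f\|_n^2\le C\big(\|f-f^\star\|^2+\ell_m+\sigma^2D_m/n\big).
\]
We use the following consequence of \cite[Theorem 1]{SST}. If a class is bounded by $b$ and has Rademacher complexity at most $\mathfrak r$ at every design, then
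\[
\E\sup_u\big(\|u\|^2-2\|u\|_n^2\big)\le C\log^3(en)(\mathfrak r^2+b^2/n).
\]
For $\{v_u\le2V\}$ we may take $\mathfrak r=CV\sqrt{H(v_0)/n}$. This is the case $m=1$ of Lemmas~\ref{lmm:smooth} and~\ref{lmm:spline}, where $r_h=h$ and there is one cell. Let $f\to f^\star$ to obtain the claim. If the minimizing $m$ is not allowed, then $\sigma^2/\log(en)\le\sigma^2D_m/n$. In that case use $m=1$ and
\[
\ell_1+\sigma^2/n\le2\sigma^2/\log(en)+V^2H_1\log(en)/n.
\]

\emph{Lower bound.} Apply Lemmas~\ref{lmm:info} and~\ref{lmm:ensemble} with $\omega=\omega_m$. For Library I take $\phi(z)=b^{-s}\sin(bz)$ with $b=3K^2\omega_m/v_0$. For all three libraries, the appropriate ensemble then has $c\alpha_m\zeta\in\cF_1$. Hence, for every $m$,
\begin{equation}\label{eq:lower}
R_{n,d}\ge c\min\{\sigma^2D_{m+1}/n,\ \ell_m,\ V^2\alpha_m^2\}.
\end{equation}
Now let $m$ be the least integer with $\sigma^2D_{m+1}/n\ge\ell_m$. If $m\ge2$, then
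\begin{equation}\label{eq:cross}
\sigma^2D_m/n<\ell_{m-1}\le C\ell_m.
\end{equation}
If $m=1$, then $\min\{V^2,\sigma^2/n\}\le C\ell_1$. In either case $\rho_{n,d}\le C\min\{V^2,\ell_m\}$.

It remains to bound the last term of \eqref{eq:lower}. If $m\le v_0$, it equals $V^2$. If $m>v_0$, then $H_m\le d\log(1+m^2)\le dm\le2D_m$, and \eqref{eq:cross} gives
\[
V^2\alpha_m^2=n\ell_m^2/(\sigma^2H_m)\ge c\ell_m.
\]
Thus $R_{n,d}\ge c\min\{V^2,\ell_m\}\ge c\rho_{n,d}$.

\emph{Sinusoidal nets.} The upper bound in \eqref{eq:sine} is the case $m=1$. For the lower bound use the same two lemmata with $\omega=v_0/(3K^2)$, $m=\lfloor\omega\wedge d\rfloor$ and $\alpha=1$. Then $D_{m+1}\ge2^m\ge n$ and $H(\omega)\ge cH(v_0)$.
\end{proof}

\section{Risk bounds in high dimensions}

Here and in the next section we derive Table~\ref{tab:rates}, so $V=\sigma=v_0=1$ and $n\ge3$. The preceding proof shows that $R_{n,d}\asymp\min\{1,\ell_m\}$ for an $m$ with
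\begin{equation}\label{eq:balance}
cD_m\le\alpha_m\sqrt{nH_m}\le D_{m+1}.
\end{equation}
We have $D_{m+1}^{-s-1}\le\alpha_m\le1$, and $H_m\le2D_m$ for $m\ge2$. Therefore
\begin{equation}\label{eq:logbalance}
\log D_m\le C\log n,\qquad\log D_{m+1}\ge c\log n.
\end{equation}
The quantity $\log D_{j+1}$ is of order $j\log(2d/j)$ for $j\le d$ and $d\log(2j/d)$ for $j\ge d$. When $d\ge\log n$ it follows that $m\le Cd$ and
\[
m\asymp1+\frac{\log n}{\log(2d/\log n)}.
\]
Then $\alpha_m\asymp m^{-\gamma}$ and $H_m\asymp H(m)$, which is the second row. If $d\ge\log^3n$, then $m\asymp\log(nd)/\log(2d)$ and $m^2\le Cd^{2/3}$. So $H(m)\asymp m^2\log(2d)$, which is the third row.

\section{Risk bounds for moderate dimensions}

Let $d\le\log n$. By \eqref{eq:logbalance}, $y=m/d\ge c$. In this range
\[
D_m^{1/d}\asymp D_{m+1}^{1/d}\asymp y,\qquad\alpha_m\sqrt{H_m}\asymp\Gamma y^{-r},\qquad\Gamma=d^{1/2-\gamma}(\log2d)^{1/2}.
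\]
Since $\Gamma^{1/d}\asymp1$, taking roots of order $d+r$ in \eqref{eq:balance} gives $y\asymp n^{1/(2d+2r)}$. Hence $\ell_m\asymp\Gamma n^{-(d+2r)/(2d+2r)}$, which is the first row.

\section{Proofs of the lemmata}

We use Gaussian concentration and isoperimetry, and two other standard facts. The first is the Sudakov--Fernique inequality: of two Gaussian processes with the same mean function, the one whose increments have smaller variances has the smaller expected supremum \cite{Vitale}. The second is that marginals of log-concave measures are log-concave, and that a log-concave density on $\R$ is at most the reciprocal of its standard deviation \cite{LV07}. In particular, for uniform $X$ the density of $\theta\cdot X$ is at most $\sqrt3/\|\theta\|_2$.

\subsection{Regularity of the design}

The first lemma uses Maurey's sampling argument in the localized form of Bellec \cite{Bellec}.

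\begin{lemma}\label{lmm:width}
Let $\Theta$ lie in an $\ell_1$ ball of radius $a\ge1$ in $\R^d$ or $\R^{d+1}$. Let $\Sigma$ be positive semidefinite with diagonal at most one, and put $\|\theta\|_\Sigma^2=\theta^T\Sigma\theta$. If a centered Gaussian process has $\E Z_\theta^2\le1$ and $\E(Z_\theta-Z_{\theta'})^2\le\|\theta-\theta'\|_\Sigma^2$, then $\E\sup_\Theta|Z_\theta|\le C\sqrt{H(a)}$.
\end{lemma}

\begin{proof}
Center the ball at zero. Let $\cN$ be the set of averages of $\lceil a^2\rceil$ vectors from $\{0,\pm ae_j\}$, so that $\log|\cN|\le4H(a)$. By independent sampling, each $\theta$ in the ball is the mean of a random $\tilde\theta\in\cN$ with $\E\|\tilde\theta-\theta\|_\Sigma^2\le1$. Thus $\Theta$ splits into at most $|\cN|$ pieces of $\Sigma$-diameter at most $2$.

Let $G_\theta=\theta^T\Sigma^{1/2}g$. If $\|\theta\|_1\le a$ and $\|\theta\|_\Sigma\le1$, then $\E\|\tilde\theta\|_\Sigma^2\le2$. So for $\mu>0$,
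\[
G_\theta\le\mu+\max_{\vartheta\in\cN}\big(G_\vartheta-\tfrac\mu2\|\vartheta\|_\Sigma^2\big).
\]
By exponential moments the maximum has mean at most $\mu^{-1}\log|\cN|$. Take $\mu^2=\log|\cN|$. Sudakov--Fernique now bounds the expected supremum of $Z$, or of $-Z$, on each piece by $4\sqrt{\log|\cN|}$. By Gaussian concentration, maximizing over pieces and signs adds at most $\sqrt{2\log(2|\cN|)}$.
\end{proof}

In the next two lemmata $\cL$ is the space of polynomials of degree less than $m$, and $D=D_m$, $\alpha=C\alpha_m$, $H=CH_m$. Regularity persists when $\cL$ and $D$ are enlarged. For $m>d$ we have $D_m\ge(m/d)^d$ and $H_m\ge d\log2$, so $(Cm/d)^d$ cells are permitted.

\begin{lemma}\label{lmm:smooth}
For Libraries I and II every design is regular.
\end{lemma}

\begin{proof}
We use Jackson's theorem with simultaneous approximation \cite[Chapter 8]{DL93}. If $\varphi^{(s-1)}$ is $L$-Lipschitz on $[-1,1]$ and $m>s$, then $\varphi$ is a polynomial of degree less than $m$ plus a remainder $\psi$ with $|\psi|\le CLm^{-s}$ and $|\psi'|\le CLm^{1-s}$.

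For Library I apply this to $\varphi(z)=\phi(v_0z)$ if $m>s\vee v_0$, and take $\psi=\varphi$ otherwise. In both cases $|\psi|\le C\alpha_m$ and $|\psi'|\le C\alpha_m\omega_m$. For $h=\pm\varphi(\theta\cdot x)$ with $\|\theta\|_1\le1$, let $r_h=\pm\psi(\theta\cdot x)$. Form the cells by covering the unit $\ell_1$ ball with $\ell_1$ balls of radius $\min\{1,d/m\}$. One ball suffices if $m\le d$, and $(3m/d)^d$ suffice otherwise. Lemma~\ref{lmm:width}, with parameter $\omega_m\theta$ and $\Sigma=n^{-1}\sum_iX_iX_i^T$, gives \eqref{eq:regular}.

A member of Library II is a combination, with coefficients at most $2^s$, of $2^{-js}\cos(2^j\theta\cdot x)$ and $2^{-js}\sin(2^j\theta\cdot x)$ for some $j\ge0$ and $\|\theta\|_1\le1$. Apply Jackson's theorem of order $s+1$ if $2^j\le m$ and $m>s+1$, and subtract nothing otherwise. The remainders satisfy
\[
|\psi_j|\le Cm^{-s}\min\{2^j/m,\ m/2^j\},\qquad|\psi_j'|\le Cm^{1-s}.
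\]
Use the same cells in $\theta$, and let $S_j$ be the supremum of $|\langle g,\psi_j(\theta\cdot x)\rangle|$ over a cell. By Lemma~\ref{lmm:width}, $\E S_j\le C\alpha_m\sqrt{nH_m}$. The standard deviation of $S_j$ is at most $\sqrt n\|\psi_j\|_\infty$, and these sum to at most $C\alpha_m\sqrt n$. Hence $\E\sup_jS_j\le C\alpha_m\sqrt{nH_m}$.
\end{proof}

\begin{lemma}\label{lmm:spline}
For Library III every design is regular if $m<32s$. If $m\ge32s$, $P$ is uniform and $D_m\log(en)\le8n$, the design is regular with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
If $m<32s$, take $r_h=h$ and a single cell. Then apply Lemma~\ref{lmm:width} with the empirical second moment matrix of $(X_i,-1)$.

Otherwise put $k=\lfloor m/32\rfloor$ and $q=\sqrt{m\wedge d}/m$. We claim that the following holds with probability at least $1-1/n$. For all $\|\theta\|_1\le1$ and $|t|\le1$ there is a polynomial $Q$ of degree at most $k$ such that
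\[
W(z)=(1+m|z-t|)^{2s}\big(\I\{z>t\}-Q(z)\big)^2
\]
satisfies
\begin{equation}\label{eq:weighted}
\frac1n\sum_iW(\theta\cdot X_i)(u\cdot X_i-u_0)^2\le Cq\qquad\text{whenever }\|(u,u_0)\|_2\le1.
\end{equation}

Grant the claim, and let $r_h$ be the residual of $h$ after Euclidean projection on $\cL$. Since $k+s<m$, \eqref{eq:weighted} with $(u,u_0)=(0,1)$ gives $|r_h|\le Cm^{-s}\sqrt{nq}=C\alpha_m\sqrt n$. The derivative of $(\theta\cdot x-t)_+^s$ in a unit direction $(u,u_0)$ is
\[
s(\theta\cdot x-t)^{s-1}\I\{\theta\cdot x>t\}(u\cdot x-u_0).
\]
By \eqref{eq:weighted} its distance to $\cL$ is at most $Cm\alpha_m\sqrt n$. Integrating along segments shows that $r_h$ is Lipschitz in $(\theta,t)$ with that constant. If $m\le d$, use one cell. If $m>d$, cover the parameter set by $(Cm/d)^d$ balls of $\ell_1$ radius $d/m$. This is possible because it consists of $2^d$ products of a $(d-1)$-simplex with an interval. Lemma~\ref{lmm:width}, with $\Sigma$ the identity, gives \eqref{eq:regular}.

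To prove the claim we may assume $\|\theta\|_1=1$. Indeed, normalizing only increases the weight, and a step that is constant on the cube needs no approximation. Let $R=\min\{1,\sqrt m\|\theta\|_2\}$. Convolve $\I\{R\cos y>t\}$ with the normalized Jackson kernel proportional to $(\sin(k'y/2)/\sin(y/2))^{2s+2}$, where $k'=\lfloor k/(s+1)\rfloor+1$. This kernel has degree at most $k$ and mass at most $C(1+ky)^{-s-1}$ outside $[-y,y]$. We obtain $Q$ with
\[
0\le Q\le1,\qquad|\I\{z>t\}-Q(z)|\le C(1+k|z-t|/R)^{-s-1}\qquad\text{on }[-R,R].
\]
Outside this interval $|Q(z)|\le(2|z|/R)^k$, by the extremal property of Chebyshev polynomials. So $W\le C(W_1+W_2)$ on $[-1,1]$, where
\[
W_1(z)=(1+k|z-t|/R)^{-2},\qquad W_2(z)=m^{2s}(2|z|/R)^{2k}\,\I\{R<|z|\le1\}.
\]

We first bound the population means. We have $(u\cdot x-u_0)^2\le2(e^{u\cdot x}+e^{-u\cdot x})$. Each measure $e^{\pm u\cdot x}dP$ has mass at most $e^{1/2}$. Once normalized, it is a log-concave product measure whose coordinates have variance at least $c$. Under it, $\theta\cdot X$ has density at most $C/\|\theta\|_2$. Therefore
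\[
\E W_1(\theta\cdot X)(u\cdot X-u_0)^2\le\frac{CR}{k\|\theta\|_2}\le Cq.
\]
The function $W_2$ vanishes unless $R=\sqrt m\|\theta\|_2<1$. In that case $U=|\theta\cdot X|/R$ satisfies $\PP(U>y)\le2e^{-my^2/2}$ by Hoeffding's inequality. Also $(2U)^{4k}\I\{U>1\}\le e^{mU^2/4-m/8}$. By Cauchy--Schwarz the mean for $W_2$ is at most $Cm^{2s}e^{-m/16}\le Cq$.

We pass to empirical means by the relative Vapnik--Chervonenkis inequality \cite[Theorem 5.1]{BBL}. With probability at least $1-1/n$, every intersection $A$ of three half-spaces has empirical measure at most $2P(A)+Cd\log(en)/n$. Write $W_j(\theta\cdot x)$ and $(u\cdot x-u_0)^2$ as integrals of the indicators of their level sets. Since $(u\cdot x-u_0)^2\le d+1$, each empirical mean is at most twice the population mean plus
\[
C\|W_j\|_\infty d^2\log(en)/n.
\]
This is at most $C/m\le Cq$ provided $md^2\|W_j\|_\infty\le CD_m$. If $m\ge d$, that holds because $R=1$ and $D_m\ge2^{d-1}m/d$. If $m<d$, put $y=4d/m>4$. Then
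\[
md^2\|W_j\|_\infty\le m^{2s+3}y^{k+2}\le Cy^{(m-1)/2}\le C(1+d/m)^{m-1}\le CD_m.\qedhere
\]
\end{proof}

\subsection{Noise and random design}

In this subsection $\cL$, $D$, $\alpha$ and $H$ are general, and the design is regular with probability at least $1-1/n$. For a regular design put $b=\alpha^{-1}\sqrt{H/n}$. For $M\ge0$ let $\cQ_M$ be the set of vectors $p+b(r_{h_1}+\dots+r_{h_M})$ with $p\in\cL$.

The following rounding is a Poisson form of the sampling behind the variable-complexity covers of \cite{KB16}. Given $u=p+\sum_h\beta_hh$ with $p\in\cL$, take independent Poisson variables $N_h$ with means $\beta_h/b$. Put $\tilde u=u+\sum_h(bN_h-\beta_h)r_h$. Then $\tilde u\in\cQ_M$ with $M=\sum_hN_h$, and
\begin{equation}\label{eq:round}
\E\tilde u=u,\qquad\E|\tilde u-u|^2\le H\,\E M=\alpha\sqrt{nH}\,\|\beta\|_1.
\end{equation}
The use of an event of probability one half in the next proof follows \cite{BT16}.

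\begin{lemma}\label{lmm:offset}
Fix a regular design and index sets $G,S$ with $|p|_G\le2|p|_S$ for all $p\in\cL$. Let $\chi$ be $1$-Lipschitz with $\chi(0)=0$, applied coordinatewise. For each $\delta>0$ there is a constant $C_\delta$ such that
\[
\E_g\sup_{M\ge0}\ \sup_{u\in\cQ_M}\big\{\langle g,\chi(u)\rangle_G-\delta|\chi(u)|_G^2-\delta|u|_S^2-C_\delta HM\big\}\le C_\delta D.
\]
\end{lemma}

\begin{proof}
Let $\mathbf M$ list the number of terms taken from each cell, with total $M$. Let $\Psi_{\mathbf M}(g)$ be the supremum of $\langle g,\chi(u)\rangle_G-\delta|u|_S^2$ over the vectors of this type and $u=0$. By Sudakov--Fernique, its mean does not decrease if $\chi$ is replaced by the identity.

Let $U:\R^S\to\R^G$ project on the restriction of $\cL$ to $S$ and then send $p|_S$ to $p|_G$. It has norm at most $2$ and rank at most $D$. Extend vectors by zero and put $z=g_G-U^Tg_G$. Then $z$ is orthogonal to $\cL$ and has covariance at most $9$ times the identity. Moreover,
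\[
\langle g,u\rangle_G-\delta|u|_S^2\le\frac{|U^Tg_G|^2}{4\delta}+b\sum_{l=1}^M|\langle z,r_{h_l}\rangle|.
\]
By \eqref{eq:regular}, $\E\Psi_{\mathbf M}\le D/\delta+3HM$.

The set where $\Psi_{\mathbf M}\le2D/\delta+6HM$ thus has probability at least $1/2$. Let $\Delta_{\mathbf M}$ be the distance from $g$ to this set. For $u$ of type $\mathbf M$,
\[
\langle g,\chi(u)\rangle_G-\delta|\chi(u)|_G^2-\delta|u|_S^2\le2D/\delta+6HM+\Delta_{\mathbf M}^2/(4\delta).
\]
Gaussian isoperimetry gives $\E e^{\Delta_{\mathbf M}^2/4}\le2$. There are at most $De^H$ cells, so
\[
\E\sup_{\mathbf M}\{\Delta_{\mathbf M}^2/4-HM\}\le\log\sum_{\mathbf M}2e^{-HM}\le\log2-De^H\log(1-e^{-H})\le3D.\qedhere
\]
\end{proof}

\begin{lemma}\label{lmm:noise}
Under Assumption~\ref{ass:noise},
\[
\E\sup_{f\in\cF}\big\{2\langle\varepsilon,f\rangle-0.1|f|^2-C\sigma\alpha\sqrt{nH}\,v_f\big\}\le C\sigma^2D.
\]
\end{lemma}

\begin{proof}
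The supremum is a convex function of $\varepsilon$, bounded by $10|\varepsilon|^2$. Irregular designs therefore contribute at most $C\sigma^2$. Condition on a regular design. By symmetrization we may replace $\varepsilon_i$ with $2\xi_i|\varepsilon_i|$.

In the sub-Gaussian case $|\varepsilon_i|$ is stochastically smaller than $\sigma(2+|g_i|)$. By convexity and Jensen's inequality we may then replace the noise with $8\sigma g$. Writing $f=\sigma u$, it remains to bound
\[
\E\sup_{u\in\cF}\{16\langle g,u\rangle-0.1|u|^2-C\alpha\sqrt{nH}\,v_u\}.
\]
Apply \eqref{eq:round}, using $|u|^2=\E|\tilde u|^2-\E|\tilde u-u|^2$. Then apply Lemma~\ref{lmm:offset} with $\chi(t)=t$ and $G=S=\{1,\dots,n\}$.

In the sub-exponential case split $|\varepsilon_i|$ at the level $\nu\log(en)$. The bounded part satisfies the sub-Gaussian condition with $\sigma^2=\nu^2\log(en)$. The excess has second moment at most $4\nu^2/n$. Half of the quadratic term absorbs it at a cost of $C\nu^2$.
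\end{proof}

From here to the end of the subsection, $\chi(t)$ equals $t^2$ for $|t|\le1$, equals $2-(2-|t|)^2$ for $1\le|t|\le2$, and equals $2$ otherwise. Both $\chi$ and $\chi'$ are $2$-Lipschitz, and $\min\{t^2,1\}\le\chi(t)\le\min\{t^2,2\}$.

The next lemma avoids a factor $\log n$ under an arbitrary design. Its first step uses the exchangeability of leverages, as in the analysis of truncated linear least squares in \cite{MVZ}.

\begin{lemma}\label{lmm:trim}
Let $I_1,I_2,I$ be disjoint index sets of size $k\ge1$, and let $S=I_1\cup I_2$. There is a set $G\subset I$, depending on the design, with $\E\,\#(I\setminus G)\le CD$ and $|p|_G\le2|p|_S$ for all $p\in\cL$.
\end{lemma}

\begin{proof}
Let $Z=\sup_{p\in\cL}\{\sum_I\chi(p_i)-|p|_S^2\}$. Use $|p|_{I_2}^2\ge\sum_{I_2}\chi(p_i)$ and symmetrize between $I$ and $I_2$. This gives
\[
\E Z\le\E\sup_p\Big\{2\sum_I\xi_i\chi(p_i)-|p|_{I_1}^2\Big\}.
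\]
For $i\in I$ let $l_i=\sup\{p_i^2:|p|_{I_1}\le1\}\in[0,\infty]$. The leverage of $X_i$ among the points indexed by $I_1\cup\{i\}$ is $l_i/(1+l_i)$. These $k+1$ leverages are exchangeable and sum to at most $D$, so $\E\sum_I\min\{l_i,1\}\le2D$. The indices with $l_i>1$ thus contribute at most $8D$. For the others, replace the signs by Gaussians, remove $\chi$ by Sudakov--Fernique, and maximize the quadratic in $p$. The result is at most $C\E\sum_{l_i\le1}l_i$. Hence $\E Z\le CD$.

Now fix the design. Let $p$ be a centered Gaussian element of $\cL$ with any covariance, and put $\tau_i=\E p_i^2$. Since $\E\min\{g_1^2,1\}\ge1/2$, averaging in the definition of $Z$ gives
\[
\min_{w\in[0,1]^I}\Big\{\sum_I(w_i\tau_i+1-w_i)-2\sum_S\tau_i\Big\}=\sum_I\min\{\tau_i,1\}-2\sum_S\tau_i\le2Z.
\]
The expression in braces is affine in $w$ and in the covariance. By the minimax theorem, a single $w$ makes it at most $2Z$ for all covariances. Covariance zero gives $\sum_I(1-w_i)\le2Z$. Large covariances of rank one give $\sum_Iw_ip_i^2\le2|p|_S^2$ for all $p$. Take $G=\{i:w_i\ge1/2\}$.
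\end{proof}

\begin{lemma}\label{lmm:design}
With the supremum taken over $u=p+f$, where $p\in\cL$ and $f\in\cF$,
\[
\E\sup\Big\{n\int\chi(u)\,dP-1.3|u|^2-C\alpha\sqrt{nH}\,v_f\Big\}\le CD.
\]
\end{lemma}

\begin{proof}
We may assume $n\ge3$. Take three disjoint blocks of size $k=\lfloor n/3\rfloor$. Let $I$ be one of them and $S$ the union of the other two. Put $J=0.1|u|_S^2+C\alpha\sqrt{nH}\,v_f$. Summing over the three choices of $I$, it suffices to prove
\[
\E\sup\Big\{k\int\chi(u)\,dP-1.1\sum_I\chi(u_i)-J\Big\}\le CD.
\]
Introduce an independent copy of the block $I$, and write $\chi_i,\chi_i'$ for the values of $\chi(u)$ on the two copies. We have $\chi_i'-1.1\chi_i=1.05(\chi_i'-\chi_i)-0.05(\chi_i'+\chi_i)$. So symmetrization bounds the left side by
\[
\E\sup\Big\{\sum_I(2.1\xi_i-0.1)\chi(u_i)-J\Big\}.
\]
Each summand is at most $4$. Irregular designs therefore contribute at most $4$, and replacing $I$ by the set $G$ of Lemma~\ref{lmm:trim} costs at most $CD$.

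For the rounding \eqref{eq:round}, Taylor's formula gives $|\E\chi(\tilde u_i)-\chi(u_i)|\le\E(\tilde u_i-u_i)^2$. So we may pass to $u\in\cQ_M$, with a penalty $CHM$ in place of the penalty on $v_f$. Finally replace $\xi_i$ by $\sqrt{\pi/2}\,g_i$, use $\chi\ge\chi^2/2$, and apply Lemma~\ref{lmm:offset} to $\chi/2$.
\end{proof}

\subsection{Lower bounds}

Now $P$ is uniform, the noise is Gaussian, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(P)$. We write $\Pi_E$ for the orthogonal projection on a subspace $E$. Put $\eta=1/5000$.

Let $\zeta$ be a random function and $L$ a random label. Suppose that $\|\zeta\|\le1$, that $\E\|\zeta\|^2\ge20\eta$, and that the law of $\zeta$ given $L$ is symmetric. For an integer $M\ge1$ and $H\ge1/\eta$, we call $(L,\zeta)$ an \emph{$(M,H)$-ensemble} if the following hold for some $D'$.
\begin{enumerate}[(i)]
\item There are subspaces $E_L$ of dimension at most $D'$ with $\|\zeta-\Pi_{E_L}\zeta\|^2\le\eta$.
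\item Every fixed subspace $E$ of dimension at most $MD'$ has $\E\|\Pi_E\zeta\|^2\le\eta$.
\item If $\zeta,\zeta'$ are independent copies given $L$, then $\PP(|\langle\zeta,\zeta'\rangle|>\eta)\le e^{-H}$.
\end{enumerate}

\begin{lemma}\label{lmm:info}
If an $(M,H)$-ensemble has $\alpha\zeta\in\cF_1$, then the minimax risk over $\cF_V$ is at least
\[
c\min\big\{\sigma^2MH/n,\ \sigma V\alpha\sqrt{H/n},\ V^2\alpha^2\big\}.
\]
\end{lemma}

\begin{proof}
Let $\mu=\min\{V\alpha,\sigma\sqrt{\eta H/n}\}$ and $k=\min\{M,\lfloor V\alpha/\mu\rfloor\}$. Draw $k$ independent copies $(L_j,\zeta_j)$ and let $f^\star=\mu\sum_j\zeta_j\in\cF_V$. Reveal the labels $\mathbf L$ to the estimator. We show that the Bayes risk is at least $10\eta k\mu^2$, which proves the lemma.

Given $\mathbf L$, the mutual information between $(\zeta_j)$ and the data is at most $n\E\|f^\star\|^2/(2\sigma^2)\le k\eta H/2$. By independence and exchangeability, that between a single $\zeta_j$ and the data is at most $\eta H/2$. Let $\bar\zeta_j$ be the posterior mean and $\zeta_j'$ a posterior draw. Then $I(\zeta_j;\zeta_j'|\mathbf L)\le\eta H/2$. The data processing inequality for the event in (iii) gives
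\[
\PP(|\langle\zeta_j,\zeta_j'\rangle|>\eta)\le(\eta H/2+\log2)/H\le2\eta.
\]
Thus $\E\|\bar\zeta_j\|^2=\E\langle\zeta_j,\zeta_j'\rangle\le3\eta$.

Let $\Pi_j$ project on the orthogonal complement of $E_{L_1}+\dots+E_{L_{j-1}}$ in $E_{L_1}+\dots+E_{L_j}$. These projections are mutually orthogonal, so $\E\|\sum_j\Pi_j\bar\zeta_j\|^2\le3\eta k$. By (i) and (ii), $\E\|\zeta_j-\Pi_j\zeta_j\|^2\le2\eta$. Given $\mathbf L$ these differences are independent and centered. Jensen's inequality then gives $\E\|\sum_j(\bar\zeta_j-\Pi_j\bar\zeta_j)\|^2\le2\eta k$. Hence
\[
\E\Big\|\sum_j\bar\zeta_j\Big\|^2\le(\sqrt3+\sqrt2)^2\eta k\le10\eta k.
\]
The Bayes risk is $\mu^2(k\E\|\zeta\|^2-\E\|\sum_j\bar\zeta_j\|^2)\ge10\eta k\mu^2$.
\end{proof}

The last lemma combines two kinds of direction. A coarse one selects the cluster, and a perturbation spread over about $a^2$ coordinates supplies the entropy within it. Directions of the second kind were used in \cite{KB17} for Hermite nets under a Gaussian design. The localized ridge functions are ridgelets \cite{Candes}, and related functions give the fixed-dimension lower bounds in \cite{SX}.

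\begin{lemma}\label{lmm:ensemble}
There is an absolute constant $K$ with the following property. Let $m\ge1$ be an integer, $\omega\ge m$ and $a=\omega\min\{1,d/m\}$. Then there are two $(D_{m+1},H)$-ensembles with $H\ge H(a)/4$. In the first, $\zeta=\pm\sin(\theta\cdot x)$ with $\|\theta\|_1\le3K^2\omega$. In the second, $c\,\omega^{-s-1/2}(\omega\wedge d)^{1/4}\zeta$ belongs to $\cF_1$ for Library III.
\end{lemma}

\begin{proof}
Fix a real Schwartz function $\psi$ with $\int\psi^2=1$ whose Fourier transform $\hat\psi(y)$ is supported on $1\le|y|\le2$. We choose large absolute constants $R,A,K_1,K$, in this order.

For $k\le d$, let $\mathrm{Sp}(k,F)$ be the law of the following vector. Fix $k$ disjoint blocks of $\lfloor d/k\rfloor$ coordinates. Independently in each block, pick one coordinate uniformly and give it a value uniform on $[F,2F]$. All other coordinates are zero. Take independent vectors
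\begin{align*}
\theta_0&\sim\mathrm{Sp}(\kappa,F),&\kappa&=d\wedge\lceil K\omega\rceil,&F&=K^2\omega/\kappa,\\
u&\sim\mathrm{Sp}(k,F'),&k&=d\wedge\lceil a^2\rceil,&F'&=K_1a/k.
\end{align*}
Put $\theta=\theta_0+u$ and $\tau=F\sqrt\kappa$, so that $\tau\ge F\ge K/2$. We have $\|u\|_2\le2K_1\max\{1,\omega/\sqrt d\}\le\tau$. All entries are nonnegative, so
\[
\|\theta\|_1\le3K^2\omega,\qquad\tau\le\|\theta_0+yu\|_2\le3\tau\quad(0\le y\le1).
\]
With an independent fair sign, and an independent $t$ uniform on $[\tau/20,4\tau]$, the ensembles are
\[
L=\theta_0,\quad\zeta=\pm\sin(\theta\cdot x)\qquad\text{and}\qquad L=(\theta_0,t),\quad\zeta=\pm\tfrac12\sqrt\tau\,\psi(\theta\cdot x-t).
\]

\emph{Norms.} The density of $w\cdot X$ is unimodal and at most $\sqrt3/\|w\|_2$. Integration by parts gives
\begin{equation}\label{eq:char}
|\E\cos(w\cdot X)|\le2\sqrt3/\|w\|_2.
\end{equation}
So $1/4\le\|\zeta\|^2\le1$ in the first ensemble. In the second, the density bound gives $\|\zeta\|\le1$. Together with Chebyshev's inequality it also gives $P(\tau/10\le\theta\cdot X\le3\tau)\ge0.15$. On this event $\int_{\tau/20}^{4\tau}\psi^2(\theta\cdot X-t)\,dt\ge1/2$. Hence $\E\|\zeta\|^2\ge0.15/32\ge20\eta$.

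\emph{Variation.} Let $\varphi(y)=\psi(\|\theta\|_1y-t)$. On $[-1,1]$,
\[
\varphi(y)=\sum_{j\le s}\frac{\varphi^{(j)}(-1)}{j!}(y+1)^j+\frac1{s!}\int_{-1}^1\varphi^{(s+1)}(z)(y-z)_+^s\,dz.
\]
The coefficients and $\int|\varphi^{(s+1)}|$ are at most $C\|\theta\|_1^s$. The functions $(y-z)^s=(y-z)_+^s+(-1)^s(z-y)_+^s$, for $s+1$ fixed values of $z$, span the polynomials of degree at most $s$. So the second $\zeta$ lies in $\cF_v$ with
\[
v=C\sqrt\tau\,\omega^s\le C\omega^{s+1/2}(\omega\wedge d)^{-1/4}.
\]

\emph{Property (i).} Expand $\zeta$ in powers of $u\cdot x$, keeping degrees below $J=\lceil22K_1a\rceil$. The Taylor polynomial lies in a space $E_L$ of dimension at most $D'=D_J$, with one generator for each monomial in $u$. We have $\int(\psi^{(J)})^2\le4^J$. By the integral form of the remainder and the density bound, in both ensembles the remainder has norm at most
\[
(2\|u\|_1)^J/J!\le(4eK_1a/J)^J\le2^{-J}\le\eta.
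\]

\emph{Property (ii).} Write $e_w(x)=e^{iw\cdot x}$ and $b=\lfloor d/\kappa\rfloor$. We first show that for $1\le|y|\le2$ and any complex subspace $E$,
\begin{equation}\label{eq:spread}
\E\|\Pi_Ee_{y\theta}\|^2\le2\pi/F+(\pi/F)^\kappa b^{-\kappa/2}\dim E.
\end{equation}
By conditioning on $u$ and multiplying $E$ by $e_{-yu}$, we may replace $\theta$ with $\theta_0$. The second moment operator of $e_{y\theta_0}$ is the $\kappa$-fold tensor power of the operator $\Sigma$ for one block, which has trace one. For a function $f$ of that block, Plancherel's identity gives
\[
\langle\Sigma f,f\rangle\le\frac\pi{bF}\sum_{j=1}^b\|\E(f|x_j)\|^2.
\]
The sum is at most $b\|f\|^2$, and at most $\|f\|^2$ if $f$ has mean zero. So the top eigenvalue of $\Sigma$ is at most $\pi/F$ and the others are at most $\pi/(bF)$. The eigenvalues of the tensor power form a product probability distribution. By Markov's inequality, those that use the top eigenvalue more than $\kappa/2$ times sum to at most $2\pi/F$. Each of the rest is at most $(\pi/F)^\kappa b^{-\kappa/2}$. This proves \eqref{eq:spread}.

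Next let $\dim E\le D_{m+1}D_J$, and put $K_2=23K_1$, so that $J\le K_2a$. If $\kappa=d$, then $d\le2K\omega$. Since $ma\le\omega d$,
\[
D_{m+1}D_J\le\big[e^2(1+m/d)(1+J/d)\big]^d\le\big[e^2K_2(1+3\omega/d)\big]^d\le(5e^2K_2F/K)^d.
\]
If $\kappa<d$, then $m$ and $J$ are at most $\kappa/8$, so
\[
D_{m+1}D_J\le\big[e(1+8d/\kappa)\big]^{\kappa/4}\le(17eb)^{\kappa/4}.
\]
In both cases the right side of \eqref{eq:spread} is at most $\eta$ for large $K$. This gives (ii) for the first ensemble. For the second, the density of $t$ is at most $1/(3\tau)$, and Plancherel's identity in $t$ gives
\[
\E\|\Pi_E\zeta\|^2\le\frac1{12}\cdot\frac1{2\pi}\int|\hat\psi(y)|^2\,\E\|\Pi_Ee_{y\theta}\|^2dy\le\eta.
\]

\emph{Property (iii).} Let $u'$ be an independent copy of $u$ and $w=u-u'$. We show that $\|w\|_2>A$ implies $|\langle\zeta,\zeta'\rangle|\le\eta$. For the first ensemble this follows from \eqref{eq:char}, applied to $w$ and to $\theta+\theta'$.

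For the second, choose $R$ with $\int_{|z|>R}\psi^2\le\eta^2/16$. By Cauchy--Schwarz, the points where $|\theta\cdot x-t|>R$ or $|\theta'\cdot x-t|>R$ contribute at most $\eta/2$. The others contribute at most
\[
C\tau\,P\big(|\theta\cdot X-t|\le R,\ |w\cdot X|\le2R\big).
\]
The sub-probability density of $\theta\cdot X$ on $\{|w\cdot X|\le2R\}$ is even and log-concave, with mass at most $CR/\|w\|_2$. It is nonincreasing on the positive axis. At points beyond $t-R\ge\tau/40$ it is therefore at most $CR/(\tau\|w\|_2)$. The contribution is at most $CR^2/A\le\eta/2$.

It remains to bound $\PP(\|w\|_2\le A)$. On this event at least half of the $k$ blocks of $w$ have norm at most $\delta=A\sqrt{2/k}$, and $\delta/F'\le2A/K_1<1/2$. With $b'=\lfloor d/k\rfloor$, a given block has this property with probability at most $2\delta/(b'F')$. Hence
\[
\PP(\|w\|_2\le A)\le\Big(\frac{8\delta}{b'F'}\Big)^{k/2}\le\Big(\frac{57A}{K_1}\Big)^{k/2}\Big(\frac{\sqrt k}{5b'a}\Big)^{k/2}.
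\]
On the other hand,
\[
H(a)\le k\log\big(2ed\lceil a^2\rceil/k^2\big)\le2k\log\big(5b'a/\sqrt k\big).
\]
For large $K_1$ the probability is thus at most $e^{-H}$ with $H=1/\eta+H(a)/4$.
\end{proof}

\end{document}
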